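\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ic}{\mathcal I}
\newcommand{\oo}{\mathfrak o}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\ib}{{\boldsymbol i}}
\newcommand{\jb}{{\boldsymbol j}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
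\newcommand{\ox}{\otimes}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The XXX Bethe algebra for any twist and characteristic]
{Spaces of quasi-exponentials and the XXX Bethe algebra for an arbitrary
twist in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin, Tarasov and Varchenko described the action of a Bethe subalgebra of
the Yangian $Y(\gl_N)$ on a tensor product of vector representations by means
of a discrete Wronski map. Their ground field is $\C$, and their twist is
either diagonal with distinct entries or the identity. We remove both
restrictions. We construct a Wronski map over $\Z$ and recover from it the
Bethe module for any invertible twist over any commutative ring. If the twist
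has a cyclic vector, the module is the regular representation of the algebra
of functions on a fiber. For any diagonal twist in any characteristic, we
identify the algebra of functions on the spaces of quasi-exponentials with
a given Wronskian with the Bethe algebra of a space of singular vectors
modulo its radical. Finally, we determine exactly for which twists and
characteristics the tensor products decompose into regular representations.
\end{abstract}

\maketitle

\section{Introduction}

The transfer matrices of the $\gl_N$ XXX model generate a commutative algebra
of operators on $V(\bb)=\C^N(b_1)\ox\dots\ox\C^N(b_n)$, called the Bethe
algebra. It depends on a twist $Q\in GL_N$. Mukhin, Tarasov and Varchenko
\cite{MTV} described this algebra geometrically in two cases. If $Q$ is
diagonal with distinct entries, each weight subspace of $V(\bb)$ is the
regular representation of the algebra of functions on a fiber of a discrete
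Wronski map. If $Q=1$, the same holds for each singular weight subspace.
They assume that $b_i\ne b_j+1$ for $i>j$, and deduce both statements from
theorems on a module $\V^S$ over the symmetric polynomials in the evaluation
points.

In this paper the twist is any invertible matrix, and $\C$ is replaced by any
field or commutative ring. We put no further condition on $\bb$, and we do
not require the characteristic $p$ to be large compared with $n$. There are
four results.
\begin{enumerate}
\item If $Q$ has a cyclic vector, then $V(\bb)$ is the regular representation
of the algebra of functions on a fiber of a Wronski map defined over $\Z$.
The first theorem of \cite{MTV} holds over every ring in which the
eigenvalues of $Q$ and their differences are invertible
(Theorem~\ref{thm1}).
\item For every ring and every invertible $Q$, the module $\V^S$ is obtained
from the same Wronski map by an induction construction (Theorem~\ref{thm2}).
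\item For diagonal $Q$ with arbitrary coincidences, the spaces of
quasi-exponentials are classified by the weights of an alcove. For each such
weight, the space of singular vectors modulo its radical is the regular
representation of the algebra of functions on the corresponding fiber
(Theorem~\ref{thm3}). In characteristic zero all dominant weights occur and
the radical vanishes, so both cases of \cite{MTV} are included.
\item All modules $V(\bb)$ are projective over their Bethe algebras, as they
are in \cite{MTV}, if and only if each eigenvalue of $Q$ has a single Jordan
block or, when $p=0$, is semisimple (Theorem~\ref{thm4}).
\end{enumerate}
Outside the alcove, the module in (3) need not be cyclic
(Proposition~\ref{example}). For the twists excluded in (4) we obtain the
module and its spectrum with multiplicities, but not a presentation of the
Bethe algebra.

Over $\C$, the two cases of \cite{MTV} were extended to $\gl_{m|n}$ in
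\cite{CLV}; for the general conjectures see \cite{Lu}. Cyclic vectors for the
Bethe algebra were found in \cite{MN} for twists with a cyclic vector and
generic $\bb$, in \cite{MG} for $N=2$, and in \cite{IMR} for tame modules with
generic parameters. A nilpotent twist of the $\gl_2$ Gaudin model is treated
in \cite{MTV2}. In characteristic $p$, the closest result we know is due to
Varchenko \cite{V}. It is the analogue of (3) for the $\mathfrak{sl}_2$ Gaudin
model, the weight $(n-1,1)$ and $p>n+1$. Related geometry in characteristic
$p$ is studied in \cite{O,W}.

Section~\ref{s:bethe} defines the Bethe algebra over a ring and states the
theorem of \cite{MTV} that we use. Section~\ref{s:triples} constructs the
Wronski map and states Theorems~\ref{thm1} and~\ref{thm2}.
Section~\ref{s:spaces} introduces spaces of quasi-exponentials and states
Theorems~\ref{thm3} and~\ref{thm4}. The theorems are proved in
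Sections~\ref{s:pf12} and~\ref{s:pf34}.

\section{Bethe algebra over a commutative ring}\label{s:bethe}

Throughout, $R$ is a commutative ring and $\K$ is an algebraically closed
field of characteristic $p\ge0$. Congruence modulo $0$ means equality.

\subsection{Space $\V^S$}
Let $v_1,\dots,v_N$ be the standard basis of $R^N$. Put $V=(R^N)^{\ox n}$ and
$\V=V[z_1,\dots,z_n]$. For $\la\in\Z_{\ge0}^N$ with $\sum\la_i=n$, the weight
subspace $V_\la$ is spanned by the products of basis vectors containing $v_i$
exactly $\la_i$ times. Let $P^{(i,j)}$ interchange two tensor factors. Write
$f^{s_i}$ for $f$ with $z_i,z_{i+1}$ interchanged, and put
$\partial_if=(f-f^{s_i})/(z_i-z_{i+1})$. Following \cite{MTV}, set
\[
\V^S=\{f\in\V\mid P^{(i,i+1)}f^{s_i}+\partial_if=f,\ \ i=1,\dots,n-1\}.
\]

We regard $\A^n=\Spec\Z[z]^{S_n}$ as the space of monic polynomials
$w(u)=\prod_a(u-z_a)$. Call $w\in R[u]$ \emph{admissible} if
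$w(u),w(u+1),\dots,w(u+n)$ generate the unit ideal. Over $\K$ this fails only
if $0<p\le n$ and $w$ has a factor $u^p-u-c$. The admissible polynomials form
an open subscheme $U\subset\A^n$. Since $u^n$ is admissible in every
characteristic, the complement of $U$ has codimension at least two.

Call $\bb\in\K^n$ admissible if $b_i\ne b_j+1$ for $i>j$. A polynomial over
$\K$ is admissible if and only if its roots can be arranged in an admissible
sequence.

\begin{lem}\label{free}
The $R[z]^{S_n}$-module $\V^S$ is free of rank $N^n$ and is obtained by base
change from the case $R=\Z$. The map $\V^S\ox_{R[z]^{S_n}}R[z]\to\V$ becomes
an isomorphism after inverting $\Delta=\prod_{i>j}(z_i-z_j-1)$.
\end{lem}

\begin{proof}
The defining condition can be written as $P^{(i,i+1)}f=\hat s_if$, where
$\hat s_if=f^{s_i}-\partial_if$. The operators $\hat s_i$ give the standard
action of $S_n$ on the polynomial representation of the degenerate affine
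Hecke algebra. We have $\hat s_if-f=-(z_i-z_{i+1}+1)\partial_if$, so
$\hat s_if=f$ if and only if $f^{s_i}=f$. Hence taking the coefficient of
$v_1^{\ox\la_1}\ox\dots\ox v_N^{\ox\la_N}$ identifies $(\V^S)_\la$ with
$R[z]^{S_{\la_1}\times\dots\times S_{\la_N}}$. This gives the first statement.

Choose homogeneous bases of these rings of invariants over $\Z[z]^{S_n}$, and
consider the determinant of our map. Its top degree part is obtained by
replacing $\hat s_i$ with the ordinary transposition, and is nonzero in every
characteristic by Galois theory. Over $\C$, evaluation at an admissible point
maps $\V^S$ onto $V$; see \cite[Proposition~3.5]{MTV} and its proof. So the
determinant is an integer times a product of powers of the factors of
$\Delta$. No prime divides this integer.
\end{proof}

\subsection{Transfer matrices}
Add a tensor factor $R^N$ with label $0$, and regard
\[
T(u)=\Bigl(1+\frac{P^{(0,n)}}{u-z_n}\Bigr)\cdots
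\Bigl(1+\frac{P^{(0,1)}}{u-z_1}\Bigr)
\]
as an $N\times N$ matrix of series in $u^{-1}$ acting on $\V$. For increasing
sequences $\ib,\jb$ of length $k$ and $Q\in GL_N(R)$, put
\begin{gather*}
T_{\ib,\jb}(u)=\sum_{\gamma\in S_k}(-1)^\gamma\,
T_{i_1,j_{\gamma(1)}}(u)\cdots T_{i_k,j_{\gamma(k)}}(u-k+1),\\
B^Q_k(u)=\sum_{\ib,\jb}\det(Q_{\jb,\ib})\,T_{\ib,\jb}(u),\qquad
B^Q(u,y)=y^N+\sum_{k=1}^N(-1)^kB_k^Q(u)\,y^{N-k}.
\end{gather*}
The coefficients of the transfer matrices $B_k^Q(u)$ commute, preserve $\V^S$,
and satisfy
\begin{equation}\label{conj}
g^{\ox n}\,B_k^Q(u)\,(g^{\ox n})^{-1}=B_k^{gQg^{-1}}(u),\qquad g\in GL_N(R).
\end{equation}
These standard facts over $\C$ are identities with integer coefficients, so
they hold over $R$.

For $\bb\in\K^n$, let $V(\bb)$ be the space $V$ with the transfer matrices
evaluated at $z=\bb$. The \emph{Bethe algebra} of an invariant subquotient of
$V(\bb)$ is the algebra of operators generated by their coefficients. If $\bb$
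is admissible, then by Lemma~\ref{free} the module $V(\bb)$ is the fiber of
$\V^S$ at $w=\prod_a(u-b_a)$.

\begin{lem}\label{restrict}
Let $\K^N=E'\oplus E''$ and $Q=Q'\oplus Q''$. Then $(E')^{\ox n}$ is a direct
summand of the Bethe module $V(\bb)$, and on it
$B^Q(u,y)=B^{Q'}(u,y)\det(y-Q'')$.
\end{lem}

\begin{proof}
For the first claim apply \eqref{conj} to $g=1\oplus t$, $t\in\K^\times$. For
the second, by \eqref{conj} and density we may assume that $Q$ is diagonal and
$E'$ is spanned by $v_1,\dots,v_{N'}$. On $(E')^{\ox n}$, the entry
$T_{i,j}(u)$ acts as $\delta_{i,j}$ if $i>N'$, and as the corresponding entry
for $\gl_{N'}$ if $i,j\le N'$. Substitute this in $T_{\ib,\ib}(u)$, starting
from the right.
\end{proof}

\subsection{The theorem of Mukhin, Tarasov and Varchenko}\label{s:mtv}
Let $(\si f)(u)=f(u+1)$. Let $q_1,\dots,q_N\in R$ be invertible, with
invertible differences. Let $A_\la$ be the affine space of tuples of monic
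polynomials $g_1,\dots,g_N$ with $\deg g_i=\la_i$. To such a tuple we assign
the monic polynomial $w$ proportional to $\det\bigl(q_i^{j-1}g_i(u+j-1)\bigr)$
and the operator
\begin{equation}\label{D}
\D=\si^N+\sum_{k=1}^N(-1)^kF_k(u)\,\si^{N-k}
\end{equation}
annihilating all $q_i^ug_i(u)$. Here $q^u$ is a symbol with
$\si q^u=q\cdot q^u$.

\begin{thm}[{\cite[Theorem~5.2]{MTV}}]\label{mtv}
Let $R=\C$ and let $Q=\diag(q_1,\dots,q_N)$ have distinct entries. There is a
linear isomorphism $\C[A_\la]\to(\V^S)_\la$ that takes multiplication by
$F_k(u)$ to $B_k^Q(u)$, and multiplication by $w(u)$ to multiplication by
$\prod_a(u-z_a)$.
\end{thm}

In the notation of \cite{MTV}, $\si=\tau^{-1}$ and $g_i(u)=p_i(u-N)$.

\section{Difference modules}\label{s:triples}

\subsection{Wronski triples}
A \emph{Wronski triple} over $R$ consists of a projective $R[u]$-module $M$ of
rank $N$, an $R$-linear map $\si:M\to M$ with $\si u=(u+1)\si$, and an element
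$m\in M$, subject to two conditions.
\begin{enumerate}
\item[(a)] The element $m\wedge\si m\wedge\dots\wedge\si^{N-1}m$ generates
$w\cdot\bigwedge^NM$ for a monic polynomial $w$ of degree $n$.
\item[(b)] The unique operator \eqref{D} with $F_k\in w^{-1}R[u]$ and $\D m=0$
has $F_k\in R[[u^{-1}]]$ for all $k$, and $F_N(\infty)$ is invertible.
\end{enumerate}
We call $w$ the \emph{Wronskian}, and
$\chi(y)=y^N+\sum_k(-1)^kF_k(\infty)y^{N-k}$ the \emph{characteristic
polynomial} of the triple. For example, a point of $A_\la$ gives the triple
\begin{equation}\label{split}
M=\bigoplus_iR[u]\,\ep_i,\qquad\si\ep_i=q_i\ep_i,\qquad m=\sum_ig_i\ep_i.
\end{equation}

Let $M_0\subset M$ be the free submodule with basis $m,\dots,\si^{N-1}m$. Then
$wM\subset M_0$, so this basis embeds $M$ in $R((u^{-1}))^N$. The \emph{degree}
of an element of $M$ is the largest degree of its coordinates. Let $M_-$
consist of the elements of negative degree. Then $M=M_0\oplus M_-$, and $M_-$
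is a projective $R$-module of rank $n$. By (b), $\si$ does not raise the
degree, and acts on leading coefficients by the companion matrix of $\chi$.
So $\chi(\si)$ lowers the degree. Nonzero elements have degree at least $-n$,
hence $\chi(\si)$ is locally nilpotent.

\begin{lem}\label{distinct}
Let $\chi=\prod_i(y-q_i)$, with $q_i$ as in Section~\ref{s:mtv}. Locally on
$\Spec R$, every Wronski triple with characteristic polynomial $\chi$ has the
form \eqref{split} for a unique point of a unique $A_\la$.
\end{lem}

\begin{proof}
The module $M$ is the direct sum of the generalized eigenspaces $M_i$ of $\si$.
They are $R[u]$-submodules, because
$(\si-q)^{r}u=u(\si-q)^{r}+r\si(\si-q)^{r-1}$. The component of $m$ in $M_i$
is $m_i=h_i(\si)m$ for a polynomial $h_i$ with $h_i(q_j)=\delta_{i,j}$. Thus the
$m_i$ form a basis of $R[[u^{-1}]]^N$, and $(\si-q_i)m_i$ has negative degree.
It follows that each $M_i$ has rank one, and that $m_1\wedge\dots\wedge m_N$ is
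a generator of $\bigwedge^NM$ times a monic polynomial of degree $n$. So the
zero divisor of the section $m_i$ of $M_i$ is finite and flat over $R$.
Therefore $m_i=g_i\ep_i$ for a unique monic $g_i$ and a generator $\ep_i$ of
$M_i$. Write $\si\ep_i=a_i\ep_i$ with $a_i\in R[u]$. Then
$a_ig_i(u+1)/g_i(u)-q_i$ has negative degree, so $a_i=q_i$.
\end{proof}

\subsection{Discrete Wronski map $\pi$}
Let $\Pc$ be the scheme over $\Z$ of monic polynomials $\chi$ of degree $N$
with invertible constant term. Let $\Ac$ be the affine space over
$\Pc\times\A^n$ of tuples $(w,F_1,\dots,F_N)$ in which the $wF_k$ are
polynomials of degree at most $n$ and $F_N(\infty)$ is invertible.

\begin{prop}\label{X}
Wronski triples are represented by a scheme $X$, and the map
\[
\pi:X\to\Pc\times\A^n,\qquad(M,\si,m)\mapsto(\chi,w),
\]
is proper. The open part $X^\circ=\pi^{-1}(\Pc\times U)$ is a closed subscheme
of $\Ac|_U$. It is finite and flat over $\Pc\times U$, and its fibers are local
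complete intersections.
\end{prop}

\begin{proof}
\emph{Equations.}
Let $\Qc$ be the Quot scheme of quotients of $R[u]^N$ that are projective of
rank $n$ over $R$. It is smooth over $\Z$ of relative dimension $nN$. The
characteristic polynomial of $u$ defines a projective map $\Qc\to\A^n$. Passing
to duals, we identify inclusions $M_0\subset M$ with monic determinant of
degree $n$ with the points $M_0^\vee/M^\vee$ of $\Qc$.

Given $M$ and $\chi$, the operator $\D$ is determined by the element
$\chi(\si)m\in M_-$. These data form a vector bundle $\mathcal Y$ of rank $n$
over $\Pc\times\Qc$. At a point of $\mathcal Y$, the operator $\si$ is defined
on $R((u^{-1}))^N$ and maps $M_0$ to $M$. It maps $M$ to $M$ if and only if the
transposed map $M^\vee\to\si^*(M_0^\vee/M^\vee)$ vanishes. This map is a section
of a vector bundle of rank $nN$ on $\mathcal Y$, and $X$ is its zero scheme. In
particular, $X$ is closed in $\Qc\times_{\A^n}\Ac$, so $X\to\Ac$ is proper.

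\emph{Properness.}
Let $\oo$ be a discrete valuation ring with residue field $\kappa$. Take a
triple over its fraction field such that $\chi$ and $w$ are integral. Write
$F_k=\sum_sF_{k,s}u^{-s}$. It suffices to show that $F_{k,s}\in\oo$ for
$1\le s\le n$. Suppose not. After extending $\oo$, choose a nonunit $h\in\oo$
such that the elements $h^sF_{k,s}$, $1\le s\le n$, are integral and one of
them is a unit. Put $x=hu$. Then $\tilde w=h^nw$ and $\tilde wF_k$ lie in
$\oo[x]$, and $\si x=(x+h)\si$. The module $M\cap\oo((x^{-1}))^N$ is
$\si$-stable and lies between $\oo[x]^N$ and $\tilde w^{-1}\oo[x]^N$. Its image
in $\kappa((x^{-1}))^N$ is a free $\kappa[x]$-module of rank $N$ on which $\si$
acts linearly. Up to sign, the reductions of the $F_k$ are the coefficients of
the characteristic polynomial of this linear operator. Hence they are
polynomials in $x$, and so constants. This contradicts the choice of $h$.

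\emph{Embedding.}
On the generator $w^{-1}m\wedge\dots\wedge\si^{N-1}m$ of $\bigwedge^NM$, the
operator $\si$ acts by $F_N(u)w(u)/w(u+1)$. This is a polynomial regular at
infinity, so it equals the unit $F_N(\infty)$. Thus $\si$ is bijective. Let
$M'=\sum_{j\ge0}R[u]\si^jm$. Applying $\si^j$ to $wM\subset M'$ gives
$w(u+j)M\subset M'$. If $w$ is admissible, we get $M=M'$, so $\D$ determines
the triple. Hence $X^\circ\to\Ac|_U$ is a proper monomorphism, that is, a closed
embedding. Being affine and proper over $\Pc\times U$, the scheme $X^\circ$ is
finite over it.

\emph{Flatness.}
The graph of $\pi$ is locally cut out in $\mathcal Y\times\Pc\times U$ by
$nN+n+N$ equations. This number is the relative dimension of the smooth scheme
$\mathcal Y$, and the fibers are finite. So $X^\circ$ is a relative local
complete intersection, and in particular is flat.
\end{proof}

Let $X_\chi^\circ$ be the fiber of $X^\circ$ over $\chi\in\Pc(R)$, and let
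$\Oc_{\chi,w}$ be the algebra of functions on the scheme-theoretic fiber
$\pi^{-1}(\chi,w)$.

\subsection{First main result}
A vector $v\in R^N$ is \emph{cyclic} for $Q$ if $v,Qv,\dots,Q^{N-1}v$ is a basis.
A matrix over $\K$ is \emph{regular} if it has a cyclic vector.

\begin{thm}\label{thm1}
Let $Q\in GL_N(R)$ have characteristic polynomial $\chi$.
\begin{enumerate}
\item[(i)] The assignment $F_k(u)\mapsto B_k^Q(u)$ makes the restriction of
$\V^S$ to $U_R$ a module over $\pi_*\Oc_{X^\circ_\chi}$.
\item[(ii)] If $v$ is cyclic for $Q$, then $\nu:f\mapsto f\cdot v^{\ox n}$ is an
isomorphism of the regular representation of $\pi_*\Oc_{X^\circ_\chi}$ onto this
module.
\item[(iii)] Let $Q=\diag(q_1,\dots,q_N)$ with all $q_i-q_j$, $i\ne j$,
invertible, and let $v=\sum_iv_i$. Then $\nu$ extends to isomorphisms
$R[A_\la]\to(\V^S)_\la$ with the properties stated in Theorem~\ref{mtv}.
\end{enumerate}
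\end{thm}

The proof is in Section~\ref{s:pf1}. Note that $U_R=\A^n_R$ if $n!$ is
invertible in $R$.

\begin{cor}\label{cor1}
Let $Q\in GL_N(\K)$, let $\bb$ be admissible, and put $w=\prod_a(u-b_a)$.
\begin{enumerate}
\item[(i)] If $Q$ is regular, the Bethe algebra of $V(\bb)$ is $\Oc_{\chi,w}$,
and $V(\bb)$ is its regular representation. This algebra is Frobenius and
maximal commutative, and all joint eigenspaces are one-dimensional.
\item[(ii)] For every $Q$, the joint eigenvalues on $V(\bb)$ are the points of
$\pi^{-1}(\chi,w)$. The dimension of a generalized eigenspace is the
multiplicity of the point.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from the theorem, since a finite local complete intersection
is Gorenstein. For (ii), take a polynomial in the $F_{k,s}$. Its characteristic
polynomials on $V(\bb)$ and on $\Oc_{\chi,w}$ depend regularly on $Q$, by
flatness. They agree for regular $Q$, hence for all $Q$.
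\end{proof}

\begin{rem}
The set $U$ cannot be enlarged if $N\ge2$. Let the $q_i$ be distinct and
$w=(u^p-u-c)w'$. Take a tuple with Wronskian $w'$, and multiply either $g_1$ or
$g_2$ by $u^p-u-c$. This gives two points over $w$ with the same $\D$. By
Theorem~\ref{thm1}(iii), the transfer matrices have no cyclic vector in the
fiber of $\V^S$ at $w$.
\end{rem}

\subsection{Second main result}
Let $Q_\chi$ be the companion matrix of $\chi$, with cyclic vector $v_1$. For a
complex point $x=(M,\si,m)$ of $X^\circ$ and a polynomial $a$ prime to its
characteristic polynomial $\chi$, put $\Nm_x(a)=\det\bigl(a(\si)|_{M_-}\bigr)$.
Let $\Ic$ consist of the regular functions $\phi$ on the $\Z$-scheme
$GL_N\times X^\circ$ such that
\begin{equation}\label{equiv}
\phi\bigl(g\,a(Q_\chi),x\bigr)\,\Nm_x(a)=\phi(g,x)
\end{equation}
for all complex $g,x,a$. The functions on $X^\circ$ act on $\Ic$ by
multiplication. So do the functions on $GL_N$, through the map
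$(g,x)\mapsto gQ_\chi g^{-1}$. We write $\Z[GL_N]$ for their ring.

\begin{thm}\label{thm2}
For every $R$ and every $Q\in GL_N(R)$, there is an isomorphism
\[
\Ic\ox_{\Z[GL_N]}R\to\V^S,
\]
where $\Z[GL_N]\to R$ is evaluation at $Q$. It takes multiplication by $F_k(u)$
to $B_k^Q(u)$, and multiplication by $w(u)$ to multiplication by
$\prod_a(u-z_a)$.
\end{thm}

The proof is in Section~\ref{s:pf2}. The idea of recovering an equivariant
object from its restriction to companion matrices goes back to Kostant
\cite{K}. It is applied to algebras of Gaudin type in \cite{H}.

\section{Spaces of quasi-exponentials}\label{s:spaces}

In Sections~\ref{s:alcove}--\ref{s:third}, $R=\K$ and $Q=\diag(q_1,\dots,q_N)$,
with equal entries adjacent. A \emph{block} is a maximal set $I$ of indices on
which $q_i$ has a constant value $q_I$. By \eqref{conj}, the group
$L=\prod_IGL_{|I|}$ commutes with the transfer matrices.

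\subsection{Alcove weights}\label{s:alcove}
For an $L$-module $Y$, let $Y^\sing_\la$ be the space of vectors of weight $\la$
fixed by the upper unitriangular subgroup of $L$. Let $Y'$ be the span of all
$gy-y$ with $g\in L$ lower unitriangular. Put
\[
\overline Y_\la=Y_\la^\sing/(Y_\la^\sing\cap Y').
\]
Thus $\overline V_\la$ is the quotient of $V^\sing_\la$ by the radical of the
standard bilinear form. The radical is zero if $p=0$. The transfer matrices at
$\bb$ act on $\overline V_\la$, and we denote this module by
$\overline V(\bb)_\la$.

A weight is \emph{dominant} if it is nonincreasing on each block. A dominant
weight $\la\in\Z^N_{\ge0}$ is an \emph{alcove weight} if $p=0$, or if every block
satisfies
\[
|I|<p\qquad\text{and}\qquad\la_{\min I}-\la_{\max I}\le p-|I|.
\]
Put $d_i=\la_i+\max I-i$ for $i\in I$. The second inequality says that the $d_i$
of one block differ by less than $p$. Let $\kappa_\la$ be the number of paths
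from $0$ to $\la$ through alcove weights, each step raising one coordinate by
one.

\begin{lem}\label{dim}
For an alcove weight, $\dim\overline V_\la=\kappa_\la>0$.
\end{lem}

\begin{proof}
Suppose there is one block. Then $V_\la^\sing$ is the Specht module by
\cite[Corollary~17.18]{J}, so $\overline V_\la$ is the irreducible $S_n$-module
$D^\la$. For $p=0$ its dimension is the number of standard tableaux. For $p>0$,
Mathieu's theorem \cite[Theorem~2]{M} states that its dimension is the number of
paths from $0$ to $\la$ through partitions $\mu$ with at most $N$ parts and
$\mu_1-\mu_N\le p-N$. With several blocks, both sides equal the product of
their values on the blocks times the same multinomial coefficient.
\end{proof}

\subsection{Spaces of quasi-exponentials}
Let $C\subset\K[u]$ be the ring of shift-invariant polynomials. Thus $C=\K$ if
$p=0$, and $C=\K[u^p-u]$ otherwise. Consider a collection $W=(W_I)$ of
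$C$-submodules $W_I\subset\K[u]$ of rank $|I|$. We call $W$ a \emph{space of
quasi-exponentials} if each $W_I$ is a direct summand. The quasi-exponentials
are the $q_I^ug(u)$ with $g\in W_I$.

For each residue modulo $p$ that occurs among the degrees in $W_I$, choose a
monic element of least degree. This gives a basis $g_i$, $i\in I$, whose degrees
$e_i$ are distinct modulo $p$. The set of all degrees in $W_I$ is
$\bigcup_{i\in I}(e_i+p\Z_{\ge0})$. The next lemma applies to any collection $W$,
and also over extensions of $\K$.

\begin{lem}\label{wr}
Formula \eqref{split} assigns to $W$ a Wronski triple with characteristic
polynomial $\chi=\prod_i(y-q_i)$ and
\[
\deg w=\sum_ie_i-\sum_I\binom{|I|}2.
\]
If $w$ is admissible, then each $W_I$ is a direct summand, and
$W_I=\{g\in\K[u]\mid\D(q_I^ug)=0\}$.
\end{lem}

\begin{proof}
The polynomials $\psi_{I,t}=(y-q_I)^t\prod_{J\ne I}(y-q_J)^{|J|}$, $0\le t<|I|$,
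form a basis of the polynomials of degree less than $N$. Let $G$ be the matrix
with columns $\psi_{I,t}(\si)m$, with its $i$-th row divided by $u^{e_i}$. Its
diagonal block $G_{II}$ is $H_I\diag(u^{-t})$, where $H_I$ is regular at
infinity. Up to nonzero factors in the columns, $H_I(\infty)$ has entries
$e_i(e_i-1)\cdots(e_i-t+1)$. It is invertible, because the $e_i$ are distinct in
$\K$. For $J\ne I$ we have $G_{IJ}=O(u^{-|I|})$. Hence $G$ is its block diagonal
part times $1+O(u^{-1})$, which gives $\deg w$. The column of $\chi(\si)m$,
normalized in the same way, is $O(u^{-|I|})$ in the rows of $I$. So $\chi(\si)m$
has negative degree, which gives (b) and the value of $\chi$.

If some $W_I$ is not a direct summand, comparison with its saturation shows that
$w$ has a nonconstant factor in $C$, so $w$ is not admissible. Finally, let
$\D(q_I^ug)=0$. Then $m\mapsto q_I^ug$ defines a map $M\to q_I^u\K(u)$ commuting
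with $u$ and $\si$. The image $q_I^uh_i$ of $\ep_i$ satisfies
$q_Ih_i(u+1)=q_ih_i(u)$. Thus $h_i=0$ for $i\notin I$, and $h_i$ lies in the
fraction field of $C$ for $i\in I$. Hence $g$ lies in the saturation of $W_I$.
\end{proof}

\subsection{The variety $\Om_\la$}
Assume that $|I|<p$ for all blocks if $p>0$. We say that $W$ has \emph{type}
$\la$, for an alcove weight $\la$, if in each block the $e_i$ and the $d_i$ have
the same set of residues and the same sum. Every $W$ has exactly one type.
Indeed, for $p>0$ one replaces $e_i,e_j$ by $e_i-p,e_j+p$ as long as
$e_i-e_j>p$. The result consists of consecutive members of the union of the given
residue classes, so it is determined by its sum.

Let $\Om_\la$ be the set of spaces of quasi-exponentials of type $\la$. For $p=0$
it is a product of Schubert cells. For $p>0$ we have
$\K[u]=C\ox\K[u]_{<p}$. So a direct summand of rank $r$ is the same as a
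morphism $\varphi:\PP^1\to\Gr(r,\K[u]_{<p})$, where $\PP^1$ is the completion of
$\Spec C$. If $e_i=pa_i+r_i$ with $0\le r_i<p$, then $\varphi$ has degree
$\sum a_i$, and $\varphi(\infty)$ has a basis of degrees $r_i$. Thus the type
prescribes the degree of $\varphi$ and the Schubert cell containing
$\varphi(\infty)$.

The morphisms of degree $a$ form an open subset of a smooth irreducible
projective Quot scheme of dimension $pa+r(p-r)$; see \cite{Str}. Evaluation at
$\infty$ is $GL_p$-equivariant, hence a Zariski locally trivial fibration.
Therefore, in every characteristic, $\Om_\la$ is a smooth irreducible variety of
dimension $n=\sum\la_i$.

Apply \eqref{split} to the universal family, taking
$M=\bigoplus_I\K[u]\ox_CW_I^\vee$. As $\Om_\la$ is smooth, conditions (a) and (b)
can be checked at closed points, where they hold by Lemma~\ref{wr}. We obtain a
morphism $\Om_\la\to X$ and a Wronski map $\Om_\la\to\A^n_\K$. Let $\Om^\circ_\la$
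be the preimage of $U_\K$.

\subsection{Third main result}\label{s:third}

\begin{thm}\label{thm3}
Let $Q\in GL_N(\K)$ be diagonal and let $\la$ be an alcove weight. Then
$\Om_\la^\circ$ is a closed subscheme of $X_\chi^\circ$, and the restriction of
$\overline{(\V^S)}_\la$ to $U_\K$ is a line bundle on $\Om_\la^\circ$.
Consequently:
\begin{enumerate}
\item[(i)] For every admissible $\bb$, the Bethe algebra of
$\overline V(\bb)_\la$ is the algebra of functions on the scheme-theoretic fiber
of $\Om_\la$ over $\prod_a(u-b_a)$. This algebra is Frobenius, and
$\overline V(\bb)_\la$ is its regular representation.
\item[(ii)] If $p=0$, then $(\V^S)^\sing_\la$ is the regular representation of
$\K[\Om_\la]$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{s:pf3}.

\begin{rem}
By Lemma~\ref{restrict}, we may delete the zero coordinates of $\la$ and the
corresponding $q_i$ before applying the theorem. This covers all dominant weights
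when $p>n$. The radical cannot be ignored: for $Q=1$, $p>2$ and $\la=(p-1,1)$,
the space $V_\la^\sing$ has dimension $p-1$, while the fiber has length $p-2$.
\end{rem}

\begin{prop}\label{example}
Let $p=N=2$, $Q=1$, $n=7$ and $\bb=0$. The Bethe algebra has no cyclic vector in
$\overline V(\bb)_{(5,2)}$.
\end{prop}

\begin{proof}
Let $x_{ij}$ be the basis vector with $v_2$ in positions $i<j$. The algebraic
Bethe ansatz for two roots divides only by $u-t_j$ and $t_1-t_2$, so its formulas
\cite[Section~7]{MTV} hold in characteristic two. Take the twist $\diag(1,s^7)$
with $s$ an indeterminate, and a seventh root of unity $\omega\ne1$. The numbers
defined by $1+t_1^{-1}=s\omega$ and $1+t_2^{-1}=s\omega^{-1}$ solve the Bethe
equations. The Bethe vector, up to a nonzero factor, and the eigenvalue of
$B_1^Q(u)$ are
\[
\sum_{i<j}s^{i+j}(\omega^{i-j}+\omega^{j-i})\,x_{ij},\qquad
\bigl((1+u^{-1})^7+s^7\bigr)\prod_{j=1}^2\frac{u+t_j+1}{u+t_j}.
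\]
At $s=1$ we have $t_2=t_1+1$, so the eigenvalue does not depend on $\omega$. By
independence of characters, these vectors then span the space with basis
$x_1,x_2,x_3$, where $x_d$ is the sum of the $x_{ij}$ with $j-i\equiv\pm d\pmod7$.
Since $B_2^Q(u)$ is scalar, the Bethe algebra acts on this space by scalars.

The vectors $x_1+x_2$ and $x_1+x_3$ are singular, and their Gram matrix is
nondegenerate. So they are independent in $\overline V_{(5,2)}$. The Bethe algebra
contains the cyclic shift $u^7B_1^Q(u)|_{u=0}$, which has odd order. Its
invariants in $\overline V_{(5,2)}$ form a direct summand and come from the span
of the $x_d$. This summand has dimension at least two and the action on it is
scalar, so the module is not cyclic.
\end{proof}

\subsection{Fourth main result}
In both cases of \cite{MTV}, each generalized eigenspace of $V(\bb)$ is a sum of
copies of the regular representation of its Bethe algebra. Equivalently,
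$V(\bb)$ is a projective module over its Bethe algebra.

\begin{thm}\label{thm4}
For $Q\in GL_N(\K)$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] For all $n$ and all admissible $\bb$, the module $V(\bb)$ is
projective over its Bethe algebra.
\item[(ii)] The same holds for $\bb=0$ and $n=1,2$, and also for $\bb=0$ and $n=p$
if $p>0$.
\item[(iii)] For each eigenvalue of $Q$, either there is only one Jordan block, or
$p=0$ and all Jordan blocks have size one.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{s:pf4}.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s:pf12}

\subsection{Proof of Theorem \ref{thm1}}\label{s:pf1}
For (i) it suffices to treat the universal matrix over $\Z[GL_N]$. We must show
that each $w(u)B_k^Q(u)$ is a polynomial in $u$, so that the functions on $\Ac$
act on $\V^S$, and that the ideal of $X^\circ$ acts by zero. Both claims say that
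certain endomorphisms of a vector bundle on the integral scheme $GL_N\times U$
vanish. By Theorem~\ref{mtv} and \eqref{conj}, they vanish at every complex point
where $Q$ has distinct eigenvalues. These points are dense.

For (ii) it suffices, by \eqref{conj}, to treat $Q_\chi$ over $\Pc$. Then $\nu$ is
a map of vector bundles on the regular connected scheme $\Pc\times U$. Both have
rank $N^n$, by Lemma~\ref{distinct} and Theorem~\ref{mtv}. The zero set of
$\det\nu$ is a divisor unless it is empty or the whole scheme. So it is enough to
prove that $\nu$ is surjective at all points of characteristic zero, and at some
point of each positive characteristic.

Give $u$ and the $z_a$ degree one. Modulo terms of degree at most $-2$, we have
$T(u)=1+\sum_aP^{(0,a)}(u-z_a)^{-1}$, and therefore
\[
B^Q(u,y)=\chi(y)-\sum_{a=1}^n\frac{\bigl(Q\adj(y-Q)\bigr)^{(a)}}{u-z_a}.
\]
Since $Q$ is invertible, the coefficients of $Q\adj(y-Q)$ span all polynomials
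in $Q$. Over $\K$, identify $V$ with $\K[y_1,\dots,y_n]/(\chi(y_1),\dots,\chi(y_n))$
so that $v^{\ox n}=1$ and $Q^{(a)}=y_a$. Then for all $s,j\ge0$, some linear
combination of coefficients of the transfer matrices has the form
\[
H_{s,j}=\sum_az_a^sy_a^j+(\text{terms of lower degree in }z).
\]

The top degree part of an element of $\V^S$ is symmetric in the pairs $(z_a,y_a)$.
In characteristic zero, the power sums $\sum_az_a^sy_a^j$ generate the algebra of
such symmetric elements. Induction on the degree shows that $v^{\ox n}$ generates
$\V^S$.

In any characteristic, each $y_a$ is a $\K(z)$-linear combination of the power
sums with $j=1$, by the Vandermonde determinant. Hence some $N^n$ products of
power sums are linearly independent over $\K(z)$. So are the corresponding products
of the $H_{s,j}$ applied to $v^{\ox n}$. Thus $\nu$ is surjective at generic $w$.
This proves (ii).

For (iii) we may take $R=\Z[q_i^{\pm1},(q_i-q_j)^{-1}]$. By Lemma~\ref{distinct},
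the fiber of $X$ over $\chi$ is the disjoint union of the $A_\la$. Each map
$A_\la\to\A_R^n$ is proper and affine, hence finite. It is flat, as both schemes
are regular of the same dimension. So $\nu$ is an isomorphism over $U_R$ between
two vector bundles on $\A_R^n$. It extends across the complement, which has
codimension at least two. It maps $R[A_\la]$ to $(\V^S)_\la$, because this is true
at all complex points by Theorem~\ref{mtv}. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{s:pf2}
Let $\nu$ be the isomorphism for $Q_\chi$ and $v_1$. The formula
$\Phi=g^{\ox n}\nu(\phi(g,\cdot))$ identifies the functions $\phi$ on
$GL_N\times X^\circ$ with the sections $\Phi$ of $\V^S$ over
$GL_N\times\Pc\times U$. By \eqref{conj}, multiplication by $F_k(u)$ becomes
$B_k^Q(u)$, where $Q=gQ_\chi g^{-1}$.

Let $\chi$ have distinct complex roots $q_i$. At a point $x\in A_\la$ we have
$M_-=\bigoplus_i\C[u]_{<\la_i}\ep_i$, so $\Nm_x(a)=\prod_ia(q_i)^{\la_i}$. This is
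also the scalar by which $a(Q_\chi)^{\ox n}$ acts on $\nu(\C[A_\la])$. For such
$\chi$, condition \eqref{equiv} is therefore equivalent to
\begin{equation}\label{inv}
\Phi\bigl(g\,a(Q_\chi),\chi\bigr)=\Phi(g,\chi).
\end{equation}
Both conditions are closed, and $X^\circ$ is flat over $\Pc$. So each of them holds
for all $\chi$ once it holds for those with distinct roots.

The map $(g,\chi)\mapsto(gQ_\chi g^{-1},gv_1)$ identifies $GL_N\times\Pc$ with the
open subscheme of $GL_N\times\A^N$ of pairs $(Q,v)$ with $v$ cyclic. Two cyclic
vectors of $Q$ differ by an invertible $a(Q)$. Thus \eqref{inv} says that $\Phi$
does not depend on $v$, and so descends to $GL_N^{\rm reg}\times U$. The nonregular
matrices have codimension three \cite{St}, so $\Phi$ extends uniquely to
$GL_N\times\A^n$. Hence $\Ic$ is the module $\V^S$ for the universal matrix over
$\Z[GL_N]$. The theorem follows by base change. \qed

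\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{s:pf34}

\subsection{Three lemmas}
Let $\la$ be an alcove weight.

\begin{lem}\label{closed}
The map $\Om_\la^\circ\to X_\chi^\circ$ is a closed embedding. The images for
different $\la$ are disjoint.
\end{lem}

\begin{proof}
By Lemma~\ref{wr}, $\D$ determines $W$. This gives injectivity and disjointness. A
tangent vector at $W$ is determined by $C$-linear maps $W_I\to\K[u]/W_I$,
$g_i\mapsto g_i'$. If it does not change $\D$, then $\D(q_i^ug_i')=0$, so it is
zero. It remains to prove that $\Om_\la^\circ\to U_\K$ is proper.

Let $\oo=\K[[t]]$. Take a $\K((t))$-point $W$ whose Wronskian $w$ is integral and
has admissible reduction $\bar w$. The module $W_I\cap\oo[u]$ is projective over
$\oo\ox C$, since it is reflexive and this ring is regular of dimension at most
two. Its determinant is free, since the ring is factorial. Its reduction
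$\overline W_I\subset\K[u]$ has rank $|I|$. The Wronskian computed from generators
of the determinants is a constant multiple of $w$. It is integral, and its
reduction is nonzero by Lemma~\ref{wr}. So $\overline W$ has Wronskian $\bar w$.
Hence $\overline W$ is a space of quasi-exponentials, and its degrees satisfy
$\sum\bar e_i=\sum e_i$.

For every $s$ and every block,
\begin{equation}\label{semi}
\dim(\overline W_I)_{\le s}\ge\dim(W_I)_{\le s}.
\end{equation}
If $p=0$, this gives $\bar e_i\le e_i$ after ordering. So equality holds, and the
limit lies in the same Schubert cell. Let $p>0$. For large $s_0$, the sum of
$\dim(W_I)_{\le s}$ over $s_0\le s<s_0+p$ is $\sum_{i\in I}(s_0+p-e_i)$. Summing over
the blocks shows that \eqref{semi} is an equality for all large $s$. Therefore
$\overline W$ has type $\la$. The limit of $W_I$ in the Quot scheme is a subsheaf of
the subbundle on $\PP^1$ defined by $\overline W_I$. The two have the same rank and
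degree, so they coincide. Thus the limit lies in $\Om_\la^\circ$.
\end{proof}

The next proof uses the degeneration method of Eremenko and Gabrielov \cite{EG};
see also \cite{So}.

\begin{lem}\label{count}
Over a generic $w$, there are at least $\kappa_\la$ points of $\Om_\la$ with
$e_i=d_i$ for all $i$.
\end{lem}

\begin{proof}
Extending our notation, let $A_\la$ be the product over the blocks of the Schubert
cells of $\K$-subspaces of $\K[u]$ with degrees $d_i$, $i\in I$. By Lemma~\ref{wr},
the Wronskian maps $A_\la$ to $\A^n_\K$. We prove by induction on $n$ that a generic
fiber has at least $\kappa_\la$ points at which this map is \'etale. The case $n=0$
is trivial.

Let $Y$ be the union of $A_\la$ and the cells $A_\mu$, where $\mu$ is an alcove weight
obtained by lowering one coordinate $\la_i$ by one. It is open in a product of
Schubert varieties, and the Wronskian maps it to $\PP^n=\PP(\K[u]_{\le n})$. A
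neighborhood of $A_\mu$ in $Y$ is $A_\mu\times\A^1$: in the reduced basis one
replaces $g_i$ by $g_i+tu^{d_i}$. There the Wronskian is $w_0+tw_1$, with
$\deg w_0=n-1$ and $\deg w_1=n$. So $A_\mu$ goes to the hyperplane at infinity by its
own Wronski map, and $Y\to\PP^n$ is \'etale wherever that map is. Thus there are at
least $\sum_\mu\kappa_\mu=\kappa_\la$ \'etale points over a generic point of the
hyperplane, and hence over a generic point of $\PP^n$.

A point of $A_\la$ with admissible Wronskian generates over $C$ a point $W$ of
$\Om_\la$. By the alcove condition, it is recovered from $W$ by taking in each block
the elements of degree at most $d_{\min I}$.
\end{proof}

\begin{lem}\label{bound}
Let $\bb$ be admissible, and let $W\in\Om_\la$ have $e_i=d_i$ and Wronskian
$w=\prod_a(u-b_a)$. Suppose that $W$ is a joint eigenvalue on $V(\bb)_\mu$. Then
$\sum_{i\in J}\mu_i\ge\sum_{i\in J}\la_i$ for every final segment $J$ of a block $I$.
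\end{lem}

\begin{proof}
Deform the twist to $q_i(t)=q_i+\alpha_it$, with distinct $\alpha_i\in\K$. By
Theorem~\ref{thm1}(i), $V_\mu[[t]]$ is a module over the finite $\K[[t]]$-algebra
$\Oc_{\chi(t),w}$. It has no $t$-torsion, so its support is the closure of the
generic fiber of the support. Hence there is a triple $(M,\si,m)$ over a discrete
valuation ring $\oo\supset\K[[t]]$ with residue field $\K$, whose reduction is the
triple of $W$ and whose generic point lies in this support. By
Theorem~\ref{thm1}(iii), over the fraction field $K$ it has the form \eqref{split}
with $\deg g_i=\mu_i$.

Put $r=|J|$, and let $M'$ be the image of $M$ in $\bigoplus_{i\in J}K[u]\ep_i$. Let
$\overline{M'}$ be the reduction of $M'$, taken modulo torsion. It is a free
$\K[u]$-module of rank $r$ and a quotient of the module \eqref{split} of $W$. The
operator $\prod_{i\in J}(\si-q_i(t))$ is locally nilpotent on $M'$, so $\si-q_I$ is
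locally nilpotent on $\overline{M'}$. Thus $\overline{M'}$ is a quotient of the
summand $\K[u]\ox_CW_I^\vee$.

The kernel is saturated and shift-invariant. The reduced echelon basis of its span
over $\K(u)$ therefore has entries in the fraction field of $C$. So the kernel is
generated by a direct summand of $W_I^\vee$. Consequently $\overline{M'}$, with the
image of $m$, is the triple of a submodule $W'\subset W_I$ of rank $r$. The degrees of
$W'$ lie in $r$ different progressions $d_i+p\Z_{\ge0}$. By Lemma~\ref{wr}, its
Wronskian $w'$ has degree at least
$\sum_{i\in J}d_i-\binom r2=\sum_{i\in J}\la_i$.

Scale the determinant in the basis $\ep_i$, $i\in J$, to a map
$\theta:\bigwedge^rM'\to\oo[u]$ with nonzero reduction. This reduction factors through
$\bigwedge^r\overline{M'}$. The polynomial $\theta(m\wedge\dots\wedge\si^{r-1}m)$ has
degree $\sum_{i\in J}\mu_i$, and it reduces to a nonzero multiple of $w'$. Hence
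$\deg w'\le\sum_{i\in J}\mu_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{s:pf3}
Let $\mathcal L$ be the restriction of $\overline{(\V^S)}_\la$ to $U_\K$. It is a
sheaf on $X_\chi^\circ$, since $L$ commutes with the transfer matrices. Its
construction commutes with flat base change, and
$\Spec\K[z][\Delta^{-1}]\to U_\K$ is faithfully flat. By Lemma~\ref{free},
$\mathcal L$ is a vector bundle on $U_\K$ with fibers $\overline V(\bb)_\la$.

For dominant weights with sum $n$, write $\mu\preceq\la$ if all the inequalities of
Lemma~\ref{bound} hold. In that case $\mu$ and $\la$ have the same sum on each block.
So $\mu_{\min I}\le\la_{\min I}$ and $\mu_{\max I}\ge\la_{\max I}$, and $\mu$ is again an
alcove weight. We argue by induction on this order.

Take a generic $\bb$, and let $W$ be one of the points of Lemma~\ref{count}. By
Corollary~\ref{cor1}(ii), its generalized eigenspace $Y\subset V(\bb)$ is nonzero.
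It is a direct summand of the $L$-module $V$. Let $\mu$ be a maximal weight of $Y$.
Then $\mu$ is dominant and $\overline Y_\mu=Y_\mu\ne0$. So $W$ is an eigenvalue on both
$V(\bb)_\mu$ and $\overline V(\bb)_\mu$. By Lemma~\ref{bound}, $\mu\preceq\la$. If
$\mu\ne\la$, then $W\in\Om_\mu^\circ$ by induction, contrary to Lemma~\ref{closed}.

Thus all these points are eigenvalues on $\overline V(\bb)_\la$. By Lemma~\ref{dim},
this module is the direct sum of one-dimensional modules at $\kappa_\la$ distinct
points of $\Om^\circ_\la$. So the ideal of $\Om_\la^\circ$ annihilates the generic
fibers of $\mathcal L$, and hence $\mathcal L$ itself.

Now $\mathcal L$ is a sheaf on the smooth $n$-dimensional variety $\Om_\la^\circ$, finite
and flat over $U_\K$. It has depth $n$ at every closed point of its support, so it is
locally free by the Auslander--Buchsbaum formula. Its rank is one at the points $W$,
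and $\Om_\la^\circ$ is irreducible. Hence $\mathcal L$ is a line bundle.

A line bundle on a finite scheme is trivial, and the fibers of $\Om_\la^\circ\to U_\K$
are local complete intersections. Their algebras are generated by the $F_{k,s}$, by
Lemma~\ref{closed} and Proposition~\ref{X}. This gives (i). If $p=0$, then
$\Om_\la^\circ=\Om_\la$ is an affine space, which gives (ii). \qed

\subsection{Proof of Theorem \ref{thm4}}\label{s:pf4}
Clearly (i) implies (ii).

\smallskip
\emph{(iii) implies (i).}
If $p>0$, apply Corollary~\ref{cor1}. Let $p=0$. Write $Q=Q_1\oplus Q_2$, where $Q_1$
is diagonal with equal entries adjacent, $Q_2$ is regular, and their spectra are
disjoint. Let $L_1$ be the centralizer of $Q_1$. Then
$V(\bb)=\bigoplus_\eta L(\eta)\ox V^\eta$, where $L(\eta)$ is an irreducible
$L_1$-module and $V^\eta$ is the space of $L_1$-singular vectors of weight $\eta$. It
suffices to show that the Bethe modules $V^\eta$ are cyclic and have disjoint spectra.

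The semisimple part of $Q$ is a limit of conjugates of $Q$ by matrices commuting with
$L_1$. So it gives the same spectrum on $V^\eta$. For that twist, $V^\eta$ is a sum of
copies of the modules $\overline V(\bb)_\la$ with $\la$ extending $\eta$. The spectra
are therefore disjoint, by Theorem~\ref{thm3} and Lemma~\ref{closed}.

Let $f$ send $v_i$ to $v_{i+1}$ when $i,i+1$ lie in one block of $Q_1$, and annihilate
the other basis vectors. Then $Q+f$ is regular. Grade $V$ by giving $v_i$ degree $i$ in
the first summand and degree zero in the second. By \eqref{conj},
$B_k^{Q+f}(u)-B_k^Q(u)$ strictly raises the degree. Take the idempotent of
$\Oc_{\chi,w}$ corresponding to the spectrum of $V^\eta$. Its image for the twist $Q+f$
is a cyclic module, by Corollary~\ref{cor1}. The associated graded module is
$L(\eta)\ox V^\eta$ with the twist $Q$. Its component of lowest degree is $V^\eta$. So
$V^\eta$ is a quotient of a cyclic module.

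\smallskip
\emph{(ii) implies (iii).}
By Lemma~\ref{restrict} we may assume that $Q$ has one eigenvalue. Rescaling $Q$, we may
assume that it is unipotent. Suppose it has at least two Jordan blocks.

For $n=1$, the Bethe algebra contains $Q$ and commutes with the centralizer of $Q$, so
it is $\K[Q]$. Projectivity forces all Jordan blocks to have the same size $l$. Write
$\K^N=E_1\oplus E_2\oplus\cdots$ accordingly.

Suppose that $l\ge2$, and take $n=2$. Then
\[
u^2B_1^Q(u)=u^2\tr Q+u\,(Q^{(1)}+Q^{(2)})+K,\qquad K=Q^{(1)}P^{(1,2)},
\]
and $K^2=Q\ox Q$. So the Bethe algebra contains $H=(Q-1)^{l-1}\ox(Q-1)^{l-1}$ and
$H(K-1)=H(P^{(1,2)}-1)$. The last operator is nonzero on $E_1\ox E_2$ and zero on the
direct summand $E_1\ox E_1$. But this summand contains all joint eigenvalues. To see
this, degenerate $Q$ to $1$ by diagonal conjugation in a Jordan basis. The transfer
matrices become linear combinations of $1$ and $P^{(1,2)}$, and every eigenvalue of
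$P^{(1,2)}$ occurs on $E_1\ox E_1$. A projective module with full support is faithful,
so we have a contradiction. Thus $Q=1$.

Suppose finally that $p>0$, and take $n=p$. The Bethe algebra contains the cyclic shift
$K=u^pB_1^Q(u)|_{u=0}$, and hence $H=1+K+\dots+K^{p-1}$. Let $Y$ be the generalized
eigenspace containing $v_1^{\ox p}$. The vector $H(v_2\ox v_1^{\ox(p-1)})$ is nonzero. It
is obtained from $v_1^{\ox p}$ by the action of $\gl_N$, so it lies in $Y$. Hence $H$ is
nonzero on $Y$. But $H$ annihilates the weight space $\K v_1^{\ox p}$, which is a direct
summand of $Y$. So $Y$ is not free over its local Bethe algebra, a contradiction.
Therefore $p=0$. \qed

\end{document}
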